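\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\eul}{\mathrm{e}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\title{Steiner triple systems with almost optimal local sparseness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Erd\H{o}s conjectured that there are Steiner triple systems in which any $j\ge4$ points span at most $j-3$ triples, as long as $j$ is bounded. This was proved approximately by Glock, K\"uhn, Lo and Osthus and by Bohman and Warnke, and exactly by Kwan, Sah, Sawhney and Simkin. We construct such systems, of every large admissible order $n$, in which moreover any $j$ points with $2\le j\le n^{1/2-\eps}$ span at most
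$j-2+(1+\eps)j\log j/\log(n/j^2)$
triples. Throughout this range, the bound is best possible up to the factor $1+\eps$ and an additive constant. In particular, if one triple more than in the conjecture is allowed, then $j$ can be as large as $(1-o(1))\log n/\log\log n$, and this order of magnitude is optimal.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Steiner triple system of order $n$} is a set of triples on $n$ points which covers each pair exactly once. In a \emph{partial} system, each pair is covered at most once. By Kirkman's theorem, the possible orders of Steiner triple systems are the integers $n\equiv1,3 \pmod 6$, which are called \emph{admissible}. We study how few triples such a system can have on its densest set of $j$ points.

A greedy argument always finds $j$ points spanning $j-3$ triples. A system is \emph{$k$-sparse} if no $j$ points span more than this, for $4\le j\le k+2$. Erd\H{o}s~\cite{E} conjectured that, for each $k$, there are $k$-sparse Steiner triple systems of all large admissible orders. Glock, K\"uhn, Lo and Osthus, and independently Bohman and Warnke, proved an approximate version.

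\begin{theorem}[\cite{BW,GKLO}]\label{thm:old}
For fixed $k$, there are $k$-sparse partial Steiner triple systems with $n$ points and $(1/6-o(1))n^2$ triples.
\end{theorem}

Kwan, Sah, Sawhney and Simkin~\cite{KSSS} then proved the conjecture. Delcourt and Postle~\cite{DPgirth} extended this to all Steiner systems, following approximate results in~\cite{DPmatch,GJKKL}. These theorems concern sets of bounded size, although it is remarked in~\cite{KSSS} that the proof there appears to reach $k=(\log\log n)^{c}$ for some $c>0$.

Write $L:=\log n/\log\log n$. Lefmann, Phelps and R\"odl~\cite{LPR} showed that a $k$-sparse Steiner triple system has $k=O(L)$, and it is asked in~\cite{GKLO} whether Theorem~\ref{thm:old} extends to growing $k$, possibly of this order. We show that this order can be reached by complete systems at the cost of one more triple. In fact, we control all sets of up to almost $\sqrt n$ points. Let
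\[
\phi(j):=\frac{j\log j}{\log(n/j^2)}.
\]

\begin{theorem}\label{thm:main}
For all $k\in\mathbb N$ and $0<\eps<1/2$, and all sufficiently large admissible $n$, there is a $k$-sparse Steiner triple system of order $n$ in which, for every $2\le j\le n^{1/2-\eps}$, any $j$ points span at most
\[
j-2+\lfloor(1+\eps)\phi(j)\rfloor
\]
triples. The same holds if $k$ grows with $n$ and $k\le(1-\eps)\log\log n/\log\log\log n$.
\end{theorem}

No system does substantially better, even for a single value of $j$.

\begin{theorem}\label{thm:lower}
Let $0<\eps<1/2$, let $n$ be sufficiently large and let $3\le j\le n^{1/2-\eps}$. Every Steiner triple system of order $n$ has $j$ points which span at least
\[
j-4+\lfloor(1-\eps)\phi(j)\rfloor
\]
triples.
\end{theorem}

Since $\phi(j)\sim j/L$ when $j=\Theta(L)$, we obtain the following.

\begin{cor}\label{cor:weak}
Fix an integer $t\ge1$. For admissible $n$, let $g_t(n)$ be the largest $g$ such that some Steiner triple system of order $n$ has no $j$ points spanning at least $j-2+t$ triples, for any $3\le j\le g$. Then
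\[
(t-o(1))\frac{\log n}{\log\log n}\le g_t(n)\le(t+2+o(1))\frac{\log n}{\log\log n}.
\]
\end{cor}

The case $t=1$ corresponds to the \emph{weakly sparse} systems of~\cite[Section~7]{GKLO}, which were constructed there approximately and for bounded $j$. Thus the question above has a positive answer for weak sparseness. We do not settle whether $k$ itself can have order $L$.

For comparison, a random $3$-graph of density $C\log n/n$ and admissible order typically contains a Steiner triple system, by Jain and Pham~\cite{JP} and Keevash~\cite{Kee}. A union bound then gives some control of large sets, but it still permits $j$ triples on $j$ points for bounded $j$. Lesgourgues and Postle~\cite{LP} used union bounds to exclude large subsquares from Latin squares of any fixed girth. We use a union bound when $j/L$ is large. The smaller configurations which we must exclude can have expected count as large as $n^{2-\Omega(1)}$, in addition to those forbidden by $k$-sparseness, so we avoid them during the construction.

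Our construction follows the refined absorption scheme of Delcourt and Postle~\cite{DPabs,DPgirth}, in which a booster is attached to each triangle of an absorber (see also~\cite{DKP,LP} for randomly placed boosters). Our boosters are the spheres of~\cite{KSSS}, taken with logarithmic length. The idea of counting configurations afterwards by moment estimates is also from~\cite{KSSS}. Most pairs are covered by a weighted version of the process of~\cite{BW,GKLO}, where the weights are rescaled to give martingales, as in Johansson's colouring method. The main additional ingredients are Lemmas~\ref{lem:spheres}, \ref{lem:product} and~\ref{lem:E}. Together, they allow us to count configurations with $\Theta(L)$ triples while losing only a factor $n^{o(1)}$.

Sections~\ref{sec:notation} and~\ref{sec:tools} contain notation and tools. We define the process in Section~\ref{sec:process} and analyse it in Section~\ref{sec:analysis}, which proves Theorem~\ref{thm:main}. Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}.

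\section{Notation}\label{sec:notation}

We identify a $3$-graph $\cT$ with its set of triples. We write $V(\cT)$ for the union of these triples, $v(\cT):=|V(\cT)|$, and $\cT[W]$ for the set of triples of $\cT$ contained in $W$. We call $\cT$ \emph{linear} if no pair lies in two of its triples. Triples are also regarded as triangles of $K_n$, whose vertex set is $V$. A graph is \emph{divisible} if its degrees are even and its number of edges is a multiple of $3$.

Logarithms are natural. Asymptotic notation refers to $n\to\infty$ with $\eps$ fixed, and \emph{whp} means with probability $1-o(1)$. Implicit constants never depend on $k$.

\section{Tools}\label{sec:tools}

We use the triangle case of the refined omni-absorber theorem.

\begin{theorem}[Delcourt and Postle~\cite{DPabs}]\label{thm:absorber}
There is a constant $C$ such that the following holds for every $X\subseteq K_n$ with $\Delta(X)\le n/C$. There are a graph $A\subseteq K_n$, edge-disjoint from $X$, and a set $\cR$ of triangles of $X\cup A$ such that $\Delta(A)\le C\max\{\Delta(X),\sqrt n\log n\}$, every edge lies in at most $C$ members of $\cR$, and $A\cup X'$ decomposes into members of $\cR$ for every divisible $X'\subseteq X$.
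\end{theorem}

The next lemma is a standard application of the weight-shifting method of~\cite{BKLMO}.

\begin{lemma}\label{lem:frac}
Let $\cA$ be a set of triangles of $G\subseteq K_n$ such that every edge of $G$ lies in at least $(1-o(1))n$ of them. For large $n$, there is $w_0\colon\cA\to[0,2/n]$ with $\sum_{T\supseteq e}w_0(T)=1$ for all $e\in G$.
\end{lemma}

\begin{proof}
Let $d(e)$ be the number of triples of $\cA$ containing $e$. Let $\mathcal J_e$ be the family of $5$-sets containing $e$ all of whose triples lie in $\cA$. Choosing points greedily shows that $|\mathcal J_e|\ge n^3/7$. For $J\in\mathcal J_e$ and a triple $T\subseteq J$, let $\psi_{e,J}(T)$ be $-1/6$ if $|T\cap e|=1$ and $1/3$ otherwise. Set $\psi_{e,J}(T):=0$ for other triples. These weights sum to $1$ over $e$ and to $0$ over any other pair. Hence
\[
w_0:=\frac1n+\sum_{e\in G}\frac{1-d(e)/n}{|\mathcal J_e|}\sum_{J\in\mathcal J_e}\psi_{e,J}
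\]
has the required sums. Each triple receives $O(n^2)$ corrections of size $o(n^{-3})$, so $w_0=(1+o(1))/n$.
\end{proof}

Part of our process runs in continuous time, with each triple $T$ being selected at a bounded rate $r_t(T)$. Let $Y_t$ be a bounded function of the history which evolves smoothly between selections, and which changes by $\Delta_TY_t$ if $T$ is selected at time $t$. Its \emph{drift} is $D_t:=Y_t'+\sum_Tr_t(T)\Delta_TY_t$. Then $M_t:=Y_t-Y_0-\int_0^tD_s\,ds$ is a martingale with predictable quadratic variation $\int_0^t\sum_Tr_s(T)(\Delta_TY_s)^2\,ds$. We need Freedman's inequality in this setting.

\begin{lemma}[see {\cite[Lemma~2.1]{vdG}}]\label{lem:freedman}
If a martingale $M$ with $M_0=0$ has jumps of size at most $b$ and predictable quadratic variation at most $\sigma^2$, then for all $x>0$,
\[
\pr\Big(\sup_t|M_t|\ge x\Big)\le2\exp\Big(-\frac{x^2}{2(\sigma^2+bx)}\Big).
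\]
\end{lemma}

\section{The process}\label{sec:process}

\subsection{Parameters and obstructions}

It suffices to treat $k=\lfloor(1-\eps)\log\log n/\log\log\log n\rfloor$. Put
\begin{gather*}
c:=\eps/4,\qquad \beta:=c/100,\qquad \eta:=\beta/10,\qquad \alpha:=\frac1{(1-c)L},\qquad K:=\lceil4L/\eps\rceil,\\
g:=\lceil\log n\rceil,\qquad p:=n^{-\beta},\qquad t_*:=5\log(1/p),\qquad \rho:=(C_1k)^k,
\end{gather*}
where $C_1$ is a large absolute constant. Note that $\rho=o(\log n)$, and that $\eul^{\rho}$, $k^{O(k)}$ and $\eul^{O(K)}$ are all $n^{o(1)}$.

A \emph{small obstruction} is an inclusion-minimal linear $3$-graph $\cE$ with $2\le|\cE|\le k$ and $v(\cE)\le|\cE|+2$. A \emph{dense obstruction} is an inclusion-minimal non-empty linear $3$-graph $\cF$ with $v(\cF)\le K$ and $|\cF|>(1+\alpha)v(\cF)-2$. By minimality, every point of an obstruction lies in at least two of its triples, small obstructions have $v(\cE)=|\cE|+2$, and dense obstructions have at most $2K$ triples.

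\begin{fact}\label{fact:small}
Let $\cE$ be a small obstruction, let $T'\in\cE$ and let $W\subseteq V(\cE)$ with $|W|\ge4$. At least $|V(\cE)\setminus W|$ triples of $\cE-T'$ are not contained in $W$. If $T'\subseteq W\ne V(\cE)$, there is at least one more.
\end{fact}

\begin{proof}
A proper subset of $\cE$ has at most $|W|-3$ triples inside $W$. Apply this to $\cE-T'$ for the first assertion and to $\cE[W]$ for the second.
\end{proof}

For dense obstructions we use that, for integers $a\ge0$ and $b$,
\begin{equation}\label{eq:integer}
b>(1+\alpha)a\quad\Longrightarrow\quad(1+1/L)a-b\le-c.
\end{equation}
Indeed, the hypothesis gives $b-a\ge1$ and $a/L<(1-c)(b-a)$.

\subsection{The three stages}

Fix $X\subseteq K_n$ with $\Delta(X)\le2pn$ such that every pair $e$ has a set $N(e)$ of $\lceil p^2n/2\rceil$ common neighbours in $X$. A random graph of density $p$ has these properties whp. Fix $A$ and $\cR$ as in Theorem~\ref{thm:absorber}. Then $|\cR|=O(pn^2)$, and each point lies in $O(pn)$ members of $\cR$.

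To each $S=\{x,z_1,z_2\}\in\cR$ we attach a \emph{sphere}. This consists of a cycle $z_1\dots z_{2g}$ and two vertices $x,y$ joined to the whole cycle. The positions $x,z_1,z_2$ are its \emph{roots}, and the other $2g-1$ positions are \emph{free}. Its edges outside $S$ are \emph{new}. Its \emph{faces} are the triples $xz_iz_{i+1}$ and $yz_iz_{i+1}$ other than $S$, where $1\le i\le2g$ is the \emph{index} and $z_{2g+1}=z_1$. The faces form two \emph{sides}. The \emph{on-side} consists of $yz_iz_{i+1}$ for odd $i$ and $xz_iz_{i+1}$ for even $i$, and decomposes the whole sphere. The \emph{off-side} consists of the other faces, and decomposes the set of new edges.

The process first places the spheres, and then builds a linear set $\cM$ of \emph{selected} triples, none of which is a face. At any moment, we use the following terms.
\begin{itemize}
\item A set of triples is \emph{present} if it consists of selected triples and faces of placed spheres, and uses at most one side of each sphere.
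\item A triple $T$ is \emph{safe} if there is no small obstruction $\cE\ni T$ with $\cE-T$ present.
\item A triple $T$ is \emph{blocked} if there is a dense obstruction $\cF\ni T$ with $\cF-T$ present.
\item A triple $T'\ne T$ \emph{threatens} $T$ if there is a small obstruction $\cE\ni T,T'$ with $\cE-T-T'$ present.
\end{itemize}
Thus selecting $T'$ makes a safe triple $T$ unsafe precisely when $T'$ threatens $T$. In this case $T$ and $T'$ share no pair.

We also need a version of the balanced extensions of~\cite{GKLO}. For a $3$-graph $\cT$ and $U\subseteq V$, let
\begin{equation}\label{eq:kappa}
\kappa(\cT,U):=\max_{W\supseteq U}\Big((1+1/L)\,|V(\cT)\setminus W|-|\cT\setminus\cT[W]|\Big)\ge0.
\end{equation}
We will show that the following property holds throughout.
\begin{enumerate}[label=(E)]
\item For all $U\subseteq V$ with $|U|\le6$ and all $\kappa\ge0$, there are at most $n^{(1-2/L)\kappa+\eta}$ present linear $3$-graphs $\cT$ with $v(\cT)\le K$, $|\cT|\le2K$ and $\kappa(\cT,U)\le\kappa$.
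\end{enumerate}

\medskip\noindent\emph{Stage 1: placing the spheres.}
Consider the spheres in a fixed order. Let $B$ be the union of $X\cup A$ and the spheres placed so far. A map from the free positions of the next sphere to $V$ is \emph{valid} if the $2g+2$ points of the sphere are distinct, its new edges avoid $B$, and no obstruction becomes present. If fewer than half of all maps are valid, abort. Otherwise choose a valid map uniformly at random.

Each face contains a new edge. So it belongs to only one sphere and is not in $\cR$. Moreover, every pair lies in $O(1)$ faces.

\medskip\noindent\emph{Stage 2: the weighted process.}
Let $G:=K_n-B$ and let $\cA$ be the set of safe triangles of $G$. Abort if some edge of $G$ lies in fewer than $(1-p^{1/2})n$ of them. Otherwise take $w_0$ from Lemma~\ref{lem:frac}, and extend it by zero to all triples. Write $\cM_t$ for the set of triples selected by time $t$, and $G_t$ for the graph of edges of $G$ which they do not cover. Each triple $T$ is selected at rate $r_t(T)$, where
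\begin{align*}
h_t(T)&:=\sum_{T'\text{ threatens }T}r_t(T'),&
u_t(T)&:=\one[T\text{ is safe}]\exp\int_0^th_s(T)\,ds,\\
w_t(T)&:=\one[T\text{ is a triangle of }G_t]\,\eul^{2t}u_t(T)w_0(T),&
r_t(T)&:=\one[T\text{ is not blocked}]\,w_t(T).
\end{align*}
Between selections, these relations form a smooth system of differential equations. Let $h_t^*(T)$ be the contribution to $h_t(T)$ of those $T'$ for which the present set $\cE-T-T'$ can be chosen to contain a face. Let $\lambda_t(e):=\sum_{T\supseteq e}w_t(T)$ and $\xi(t):=n^{-80\beta}\eul^{4t}$. Stage~2 ends at the first time $\tau$ at which either $\tau=t_*$, or (E) fails, or one of the following fails:
\begin{enumerate}[label=(S\arabic*)]
\item $|\lambda_t(e)-1|<\xi(t)$ for all $e\in G_t$;
\item $h_t(T)<\rho\,\eul^{-t}$ and $h^*_t(T)<p^{1/2}$ for all triples $T$.
\end{enumerate}
We abort if any of these three conditions fails at time $\tau$. For $t\le\tau$ we have
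\begin{equation}\label{eq:bounds}
\xi(t)\le n^{-60\beta},\qquad u_t(T)\le\eul^\rho,\qquad w_t(T)\le\bar w:=n^{11\beta-1}.
\end{equation}
In particular, the process is well defined up to time $\tau$.

\medskip\noindent\emph{Stage 3: covering the remaining edges.}
Consider the edges $e$ of $G_{t_*}$ in turn. An \emph{option} for $e$ is a triple $e\cup\{z\}$ with $z\in N(e)$ which is safe, is not blocked, and shares no pair with a selected triple. If there are fewer than $\eul^{-\rho}p^2n/8$ options, abort. Otherwise select one uniformly at random.

\begin{fact}\label{fact:works}
If $n$ is admissible and the process does not abort, then at the end some Steiner triple system of order $n$ is present, and it contains no obstruction.
\end{fact}

\begin{proof}
By construction, no obstruction is ever present. Let $X'$ consist of the edges of $X$ not covered by $\cM$. The graph $K_n-X'$ is the edge-disjoint union of $A$, the triangles of $\cM$ and the off-sides. Since $A$ decomposes into triangles, $X'$ is divisible. So $A\cup X'$ has a decomposition $\cR'\subseteq\cR$. Take $\cM$, the on-sides of the spheres attached to $\cR'$, and the off-sides of all other spheres.
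\end{proof}

\subsection{Heuristics}

This paragraph only serves as motivation. Each uncovered edge is covered at rate about $1$. So the weight of a triple $T$ drops to zero at rate about $3+h_t(T)$, and otherwise grows at relative rate $2+h_t(T)$. Hence $\one[T\in\cM_t]+w_t(T)$ is nearly a martingale, and small sets of triples should appear no more often than in a random $3$-graph of density $O(1/n)$. There, an extension by $a=O(L)$ points and $b\approx a$ triples has about $n^{a-b}(\log n)^a=n^{(1+1/L)a-b}$ copies, summed over all shapes. This explains~\eqref{eq:kappa}. By~\eqref{eq:integer}, we then expect only a proportion $n^{-c+o(1)}$ of the triples to be blocked, so the weights need not compensate for blocking.

\section{Analysis of the process}\label{sec:analysis}

By \emph{the end} we mean the moment at which the process finishes or aborts. All estimates in Sections~\ref{sub:prob}--\ref{sub:threats} apply whether or not it aborts.

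\subsection{The probability of a given set of triples}\label{sub:prob}

Sets of faces are \emph{separated} if no sphere has faces in two of them. For a large absolute constant $C_0\ge4$, let $\omega(\cP):=gp\,(C_0/n)^{|\cP|}$ if $\cP$ is non-empty and none of its triples contains an edge of $X\cup A$. Let $\omega(\cP):=(C_0/n)^{|\cP|}$ otherwise.

\begin{lemma}\label{lem:spheres}
For linear $3$-graphs $\cP_1,\dots,\cP_q$, the probability that they are separated present sets of faces at the end is at most $\prod_i\omega(\cP_i)$.
\end{lemma}

\begin{proof}
A \emph{label} for a triple $T$ consists of a sphere, one of its faces, and a bijection from the three positions of this face to $T$. A \emph{witness} for $\cP$ assigns a label to each triple of $\cP$, so that at most one side of each sphere is used and some outcome of Stage~1 realises all the labels. If the labels prescribe $m$ free positions, the witness has \emph{weight} $(2/n)^m$. At least half of all maps are valid whenever a sphere is placed. So witnesses using disjoint sets of spheres are simultaneously realised with probability at most the product of their weights. It thus suffices to show that the witnesses for a linear $\cP$ have total weight at most $\omega(\cP)$.

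Given a witness, split the faces it uses in each sphere into \emph{runs}. A face of index $1$ is a run by itself. The other runs correspond to maximal intervals of used indices in $\{2,\dots,2g\}$. Read a run downwards if it contains the index $2g$, and upwards otherwise. Read all runs of index $1$ first, and then the others. Within each of these two groups, order the runs by their first triples, using a fixed ordering of $\cP$.

When a face is read, let $d$ be the number of its free positions which have not occurred before. A face of index $1$ introduces $y$, a face of index $i$ read upwards introduces $z_{i+1}$, and a face of index $i\ge3$ read downwards introduces $z_i$. So $d\ge1$, except possibly for the last face of a run of length $2g-1$. Multiply the weight by $1/n$ for each face with $d=0$. As $n\le\eul^{2g-1}$, this reduces the weight by a factor of at most $\eul^{|\cP|}$.

Record for each triple whether it has index $1$, whether it starts a run and whether it ends a run. There are at most $8^{|\cP|}$ records. Fix one, and reconstruct the witness in reading order. We claim that, at each step, the factors contributed to the modified weight by the possible choices sum to $O(1/n)$. For this it suffices that there are $O(n^{d-1})$ choices for each $d\ge1$, and $O(1)$ choices for $d=0$.

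If we are continuing a run, the face is determined, and $3-d\ge1$ of its points are known. Since $\cP$ is linear, the claim follows. If we are starting a run, the triple $T$ is determined and we choose its label. The $3-d$ known points of the face must lie in $T$. Among spheres not yet used, these points are roots, which leaves $O(1)$, $O(gpn)$ and $O(gpn^2)$ labels for $d=1,2,3$ respectively. For spheres already used, fix any outcome realising the previous labels. In this outcome each pair lies in $O(1)$ faces, so $O(n^{d-1})$ faces contain $3-d$ given points. This proves the claim.

Finally, suppose that no triple of $\cP$ contains an edge of $X\cup A$. The very first step uses a sphere not used before and has $d\ge2$, so it contributes $O(gp/n)$.
\end{proof}

To prove a similar bound for Stage~2, we first draw some conclusions from (E). Parts (b)--(d) adapt counting arguments from~\cite[Section~5]{GKLO}.

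\begin{lemma}\label{lem:conseq}
Whenever {\rm(E)} holds, so do the following, where $\cE,\cE_1,\cE_2$ denote small obstructions.
\begin{enumerate}[label={\rm(\alph*)}]
\item Every pair $e$ lies in at most $n^{1-c+2\eta}$ blocked triples.
\item For a pair $e$ and a point $x\notin e$, there are at most $n^{2\eta}$ choices of $\cE$ and $T$ with $e\subseteq T\in\cE$, $x\in V(\cE)$ and $\cE-T$ present.
\item For a triple $T$ and a point $x\notin T$, there are at most $n^{2\eta}$ choices of $\cE\ni T$ and $T'\in\cE-T$ with $x\in V(\cE)$ and $\cE-T-T'$ present.
\item For distinct triples $T_1,T_2$, there are at most $n^{2\eta}$ other triples $T'$ for which there exist $\cE_i\ni T_i,T'$ with $\cE_i-T_i-T'\subseteq\cM$ for $i=1,2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we specify a present linear $\cT$ and a set $U$, and bound $\kappa(\cT,U)$. The omitted triples lie inside $V(\cT)\cup U$, so there are $n^{o(1)}$ ways to restore them.

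(a) Let $e\subseteq T\in\cF$, where $\cF$ is a dense obstruction. Take $\cT=\cF-T$ and $U=e$. If $e\subseteq W\subsetneq V(\cF)$, then $|\cF[W]|\le(1+\alpha)|W|-2$ by minimality. Hence $|\cF\setminus\cF[W]|>(1+\alpha)|V(\cF)\setminus W|$, and~\eqref{eq:integer} gives $\kappa(\cT,U)\le1-c$.

In the other cases we show that $|\cT\setminus\cT[W]|\ge|V(\cT)\setminus W|$ for all $W\supseteq U$. This gives $\kappa(\cT,U)=O(k/L)=o(1)$.

(b) Take $\cT=\cE-T$ and $U=e\cup\{x\}$. If $|W\cap V(\cE)|\ge4$, use Fact~\ref{fact:small}. Otherwise, by linearity, none of the $v(\cE)-3$ triples of $\cT$ lies in $W$.

(c) Take $\cT=\cE-T-T'$ and $U=T\cup\{x\}$, and use Fact~\ref{fact:small}.

(d) Take $\cT=\bigcup_i(\cE_i-T_i-T')$ and $U=T_1\cup T_2$. Let $V_i:=V(\cE_i)$ and $W_2:=(W\cup V_1)\cap V_2\supseteq T_2\cup T'$. By Fact~\ref{fact:small}, $\cE_2$ supplies $|V_2\setminus W_2|$ triples of $\cT$ not contained in $W\cup V_1$. If $|W\cap V_1|\ge4$, then $\cE_1$ supplies a further $|V_1\setminus W|$ triples, as required. By symmetry, we may now assume that $W\cap V_i=T_i$ for both $i$. Then $\cE_1$ supplies $|V_1\setminus W|-1$ triples, and we need one more. If $W_2\ne V_2$, Fact~\ref{fact:small} provides it. If $W_2=V_2$, take a point of $T_2\setminus T_1$. It lies outside $V_1$ and in a second triple of $\cE_2$. This triple is contained in neither $V_1$ nor $W$, so it is as required.
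\end{proof}

Let $\lambda^*_t(e):=\sum_{T\supseteq e}r_t(T)$ be the rate at which $e$ is covered. By (S1), \eqref{eq:bounds} and Lemma~\ref{lem:conseq}(a),
\begin{equation}\label{eq:rate}
|\lambda^*_t(e)-1|\le\xi(t)+n^{-88\beta}\qquad\text{for all $t<\tau$ and $e\in G_t$.}
\end{equation}

\begin{lemma}\label{lem:product}
Condition on an outcome of Stage~1 for which the weighted process starts. Let $\cT_1,\cT_2$ be sets of triples and let $F$ be a set of pairs. Suppose that there are $s\le\sqrt n$ of these objects in total, and that no pair is contained in two of them. Then
\[
\ex\Big(\one[\cT_1\subseteq\cM_\tau,\ F\subseteq G_\tau]\;\eul^{\tau|F|}\prod_{T\in\cT_2}\eul^\tau w_\tau(T)\Big)\le2^s(2/n)^{|\cT_1|+|\cT_2|}.
\]
\end{lemma}

\begin{proof}
Let
\[
Y_t:=\prod_{T\in\cT_1}\big(\one[T\in\cM_t]+w_t(T)\big)\prod_{T\in\cT_2}\eul^tw_t(T)\prod_{e\in F}\eul^t\,\one[e\in G_t].
\]
Once $Y_t$ is zero, it stays zero. Suppose that $t<\tau$ and $Y_t>0$. Call an object \emph{live} unless it is a selected triple. Put $\theta(T):=3+h_t(T)$ for a live triple and $\theta(e):=1$ for a pair in $F$. Let $\Theta$ be the sum of $\theta$ over all live objects, and let $s_1$ be the number of live triples in $\cT_1$. Between selections, $Y_t'=(\Theta-s_1)Y_t$.

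Say that $T'$ \emph{hits} a live object $O$ if they share a pair, or if $O$ is a triple and $T'$ threatens $O$ through an obstruction $\cE$ with $\cE-O-T'\subseteq\cM_t$. These two cases are exclusive. By~\eqref{eq:bounds}, \eqref{eq:rate} and (S2), the triples hitting $O$ have total rate at least $\theta(O)-(1+o(1))p^{1/2}$. By Lemma~\ref{lem:conseq}(c) and~(d), only $O(n^{2\eta})$ triples hit two given live objects. As $sn^{2\eta}\bar w=o(p^{1/2})$, the triples hitting some live object have total rate at least $\Theta-2sp^{1/2}$.

Selecting such a triple sets $Y_t$ to zero, unless it is a live $T\in\cT_1$. In that case the new value is at most $Y_t/w_t(T)$, and $T$ is selected at rate at most $w_t(T)$. No other selection increases $Y_t$. So the drift is at most
\[
(\Theta-s_1)Y_t-(\Theta-2sp^{1/2})Y_t+s_1Y_t=2sp^{1/2}Y_t.
\]
By optional stopping, $\ex Y_\tau\le\exp(2sp^{1/2}t_*)Y_0\le2^sY_0$, which implies the lemma.
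\end{proof}

We can now combine the three stages. Set $\tau:=0$ and $w_\tau:=0$ if the weighted process never starts. Suppose that a linear $3$-graph with at most $\sqrt n$ triples is partitioned into $\cP_1,\dots,\cP_q,\cT_1,\cT_2,\cT_3$. Let $\mathcal Q$ be the event that the $\cP_i$ are separated present sets of faces, $\cT_1$ is selected in Stage~2 and $\cT_3$ is selected in Stage~3. Then
\begin{equation}\label{eq:joint}
\ex\Big(\one[\mathcal Q]\prod_{T\in\cT_2}\eul^\tau w_\tau(T)\Big)\le(4/n)^{|\cT_1|+|\cT_2|}\,(p/n)^{|\cT_3|}\prod_i\omega(\cP_i).
\end{equation}
To see this, choose for each triple of $\cT_3$ the edge of $G_{t_*}$ for which it is selected, and let $F$ be the set of these edges. Take conditional expectations over Stages 3, 2 and~1 in turn, using Lemmas~\ref{lem:product} and~\ref{lem:spheres}. Each triple of $\cT_3$ contributes at most $3\cdot2p^5\cdot8\eul^\rho/(p^2n)\le p/n$.

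Summing over partitions, we obtain an absolute constant $C_2$ such that
\begin{equation}\label{eq:spread}
\pr(\cT\text{ is present at the end})\le(C_2/n)^{|\cT|}\qquad\text{for all linear $\cT$ with $|\cT|\le\sqrt n$.}
\end{equation}

\subsection{Counting extensions}

\begin{lemma}\label{lem:E}
Whp, {\rm(E)} holds at the end, and hence at all times.
\end{lemma}

\begin{proof}
Fix $U$ and $\kappa$, and let $Z$ be the number of $3$-graphs counted in (E) at the end. A union of such $3$-graphs need not be linear or present, so we first pass to a subfamily. Choose a random side of each sphere, and let each pair choose at random one of the $O(1)$ faces or selected triples containing it, if there are any. Keep a triple if it is selected or lies on a chosen side, and is chosen by all three of its pairs. The kept triples form a present linear $3$-graph, which contains any given $\cT$ counted by $Z$ with probability at least $\eul^{-O(K)}$. So some present linear $3$-graph contains at least $\eul^{-O(K)}Z$ of them. With $q:=\lceil10/\eta\rceil$, it follows from~\eqref{eq:spread} that
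\begin{equation}\label{eq:moment}
\ex Z^q\le n^{o(1)}\sum_{\cT_1,\dots,\cT_q}(C_2/n)^{|\cT_1\cup\dots\cup\cT_q|},
\end{equation}
where each $\cT_i$ satisfies $v(\cT_i)\le K$, $|\cT_i|\le2K$ and $\kappa(\cT_i,U)\le\kappa$.

Fix $\cT_1,\dots,\cT_{i-1}$, and let $W$ consist of $U$ and their points. There are $\eul^{O(K)}$ ways to choose the points of $W$ and the earlier triples which are used by $\cT_i$. Suppose that $\cT_i$ has $a$ further points and $b$ further triples. Then $x:=(1+1/L)a-b\le\kappa$ by~\eqref{eq:kappa}. The choices of these points and triples contribute at most
\[
\frac{n^a}{a!}\cdot\frac{K^{3b}}{b!}\Big(\frac{C_2}n\Big)^b\le\eul^{O(K)}n^{a-b}K^{2b-a}=n^{a-b+(2b-a)/L+o(1)}.
\]
Here we used $K^a/a!\le\eul^K$, $K^b/b!\le\eul^K$, $a,b=O(L)$ and $\log K\sim\log\log n$. Moreover,
\[
a-b+(2b-a)/L=(1-2/L)x+2a/L^2\le(1-2/L)\kappa+o(1).
\]
Summing in~\eqref{eq:moment} over $\cT_q,\dots,\cT_1$ in turn gives $\ex Z^q\le n^{q(1-2/L)\kappa+o(1)}$. By Markov's inequality, (E) fails for $U$ and $\kappa$ with probability at most $n^{-10+o(1)}$. There are $O(n^6)$ sets $U$, and we need only consider the $O(K^2)$ possible values of $\kappa(\cT,U)$.
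\end{proof}

\subsection{Counting threats}\label{sub:threats}

\begin{lemma}\label{lem:threats}
Whp the following hold.
\begin{enumerate}[label={\rm(\roman*)}]
\item For every pair $e$ and each $N\in\{V\setminus e,N(e)\}$, there are at most $p^{2/3}|N|$ points $z\in N$ for which $T=e\cup\{z\}$ lies in a small obstruction $\cE$ such that $\cE-T$ is present at the end and contains a face or a triple from Stage~3.
\item If the weighted process starts, then {\rm(S2)} holds at time $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
We bound three kinds of sums $Z$ of non-negative terms. Each has a root set $R$ and a target $\mu$, and we need to show that $Z<\mu$.
\begin{itemize}
\item For (i), let $R=e$ and $\mu=p^{2/3}|N|$, and let $Z$ count the obstructions $\cE$ described there.
\item For $h_\tau(T)$, let $R=T$ and $\mu=\rho$. Let $Z$ be the sum of $\eul^\tau w_\tau(T')$ over all small obstructions $\cE\ni T$ and all $T'\in\cE-T$ with $\cE-T-T'$ present at time $\tau$.
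\item For $h^*_\tau(T)$, let $R=T$ and $\mu=p^{1/2}$, and keep only those terms of the previous sum for which $\cE-T-T'$ contains a face.
\end{itemize}
In each case, every triple of $\cE-T$ has at most one point in $R$.

Let $q:=g^2$. Call a sequence of $q$ terms \emph{good} if the sets $V(\cE)\setminus R$ are pairwise disjoint and the sets of faces in the $3$-graphs $\cE-T$ are separated. Let $Z^*$ be the sum, over good sequences, of the product of their terms.

Suppose that (E) holds at the end and that $Z\ge\mu$. By Lemma~\ref{lem:conseq}(b) and~(c), the terms involving a given point outside $R$ sum to at most $n^{2\eta}$ in the first case, and to at most $n^{2\eta}\eul^{t_*}\bar w$ in the other two. This is always at most $n^{-1/2}\mu$. Choose terms one at a time, avoiding all points outside $R$ of the earlier obstructions and of the spheres containing their faces. This excludes $O(g^4)$ points and produces a good sequence. Hence $Z^*\ge(\mu/2)^q$.

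In a good sequence, the $3$-graphs $\cE-T$ are disjoint and their union is linear. So~\eqref{eq:joint} gives $\ex Z^*\le\nu^q$, where $\nu$ is the sum of the right-hand side of~\eqref{eq:joint} over all potential single terms and all permitted ways of assigning their triples to the stages.

A given triple $T$ lies in at most $\binom ni\binom{(i+3)^3}{i}\le(120kn)^i$ small obstructions with $i$ further triples, where $2\le i<k$. In the second case, this yields
\[
\nu\le\sum_{i<k}k\,2^i(120kn)^i(C_0/n)^i\le\rho/4,
\]
provided that $C_1$ is large enough. In the other two cases, there is a face or a triple from Stage~3. So~\eqref{eq:joint} has an additional factor of at most $gp$, unless some triple of $\cE-T$ contains an edge of $X\cup A$. Such an edge has an endpoint outside $T$. Thus, for given $T$ and $i$, there are at most $k^{O(k)}pn^i$ of these exceptional obstructions. It follows that $\nu\le n^{o(1)}p|N|$ in the first case and $\nu\le n^{o(1)}p$ in the third.

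So $\nu\le\mu/4$ in all cases, and $\pr(Z^*\ge(\mu/2)^q)\le2^{-q}$ by Markov's inequality. A union bound over the $O(n^3)$ sums and Lemma~\ref{lem:E} complete the proof.
\end{proof}

\subsection{The process does not abort}

\begin{lemma}\label{lem:noabort}
Whp the process does not abort.
\end{lemma}

\begin{proof}
We consider the three stages in turn. We may disregard outcomes in which the conclusion of Lemma~\ref{lem:E} or Lemma~\ref{lem:threats} fails.

\medskip\noindent\emph{Step 1: placing the spheres.}
Given the past, a fixed point is used for a free position of the next sphere with probability at most $4g/n$. By Chernoff's bound, whp every point lies in $O(gpn)$ placed spheres, and so $\Delta(B)\le p^{2/3}n$ throughout. Assuming this, we show that a uniformly random map for the next sphere, with root triangle $S$, is valid with probability $1-o(1)$.

The probability that two points coincide or a new edge lies in $B$ is $O(g^2/n+gp^{2/3})$. Suppose that neither happens, but an obstruction $\cF$ becomes present. Write $\cF=\cP\cup\cT$, where $\cP\ne\emptyset$ lies in one side of the new sphere and $\cT$ was present before. Each face has a free position. So by Lemma~\ref{lem:threats}(i), the probability that this happens with $\cF$ small and $|\cP|=1$ is $O(gp^{2/3})$. We exclude this case from now on.

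Let $m:=|V(\cP)\setminus S|$, and let $m'$ of these $m$ points lie in $V(\cT)$. We claim that
\begin{equation}\label{eq:risky}
\kappa(\cT,S)\le m'-c.
\end{equation}
As $|\cP|<2g$, the cycle edges in $\cP$ form disjoint paths. If $|\cP|\ge2$, then either there are at least two paths or $\cP$ uses both $x$ and $y$, so $v(\cP)\ge|\cP|+3$. In all cases, $v(\cP)\ge|\cP|+2$ and $m\ge|\cP|$.

Let $S\subseteq W\subseteq S\cup V(\cT)$, and put $W':=W\cap V(\cF)$ and $\cI:=\cT[W]$. Note that $|W'|+m\ge v(\cP)$. Let
\[
a:=v(\cF)-|W'|\qquad\text{and}\qquad b:=|\cF|-|\cI|-|\cP|+m.
\]
Then $|V(\cT)\setminus W|=a-(m-m')$ and $|\cT\setminus\cI|=b-m$. By~\eqref{eq:integer}, claim~\eqref{eq:risky} follows once we show that $b>(1+\alpha)a$.

If $\cF$ is dense, it suffices that $(1+\alpha)|W'|-|\cI|+m-|\cP|\ge2$. For $\cI=\emptyset$ this follows from $v(\cP)\ge|\cP|+2$. For $\cI\ne\emptyset$ it follows from the minimality of $\cF$ and $m\ge|\cP|$.

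If $\cF$ is small, then $\alpha a<1$, so it suffices that $|W'|-|\cI|+m-|\cP|\ge3$. For $\cI=\emptyset$ this follows from $v(\cP)\ge|\cP|+3$, and for $|W'|\ge4$ it follows from minimality. In the remaining case $W'$ is an earlier face, so $W'\ne S$. Then $\cP$ uses at most two roots, and $m\ge|\cP|+1$. This proves~\eqref{eq:risky}.

For fixed $\cT$ and $m'\le K$, the probability that $m'$ distinct points of $V(\cT)$ are used for free positions is at most $\binom K{m'}(2g/n)^{m'}\le n^{-(1-1/L)m'+o(1)}$. By (E) and~\eqref{eq:risky}, the remaining obstructions therefore arise with probability at most
\[
\sum_{m'=1}^Kn^{(1-2/L)(m'-c)+\eta}\,n^{-(1-1/L)m'+o(1)}\le n^{-c+\eta+o(1)}=o(1).
\]

\medskip\noindent\emph{Step 2: the weighted process.}
The weighted process starts, by Lemma~\ref{lem:threats}(i) and the bound on $\Delta(B)$. As (E) and (S2) hold at time $\tau$, it remains to check (S1). Fix $e\in G$ and consider $\lambda_t(e)$ up to time $\tau$. If $e$ is covered, we freeze this variable at its value just before that moment.

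Let $T\supseteq e$ have positive weight, and let $e',e''$ be its other pairs. The weight of $T$ grows at relative rate $2+h_t(T)$. It is set to zero by a triple not containing $e$ at rate $\lambda^*_t(e')+\lambda^*_t(e'')-2r_t(T)+h_t(T)$. So, while $e$ is uncovered, the drift of $\lambda_t(e)$ is
\[
\sum_{T\supseteq e}w_t(T)\big(2-\lambda^*_t(e')-\lambda^*_t(e'')+2r_t(T)\big).
\]
By~\eqref{eq:rate}, this has absolute value at most $3\xi(t)$, so its integral up to time $t$ has absolute value at most $3\xi(t)/4$.

By Lemma~\ref{lem:conseq}(c), a selected triple not containing $e$ affects $O(n^{2\eta})$ triples containing $e$. So the jumps have size at most $n^{12\beta-1}$, and the predictable quadratic variation is at most $n^{12\beta-1}\cdot O(\rho+t_*)\le n^{13\beta-1}$. By Lemma~\ref{lem:freedman}, whp the martingale part stays below $\xi(0)/5$ in absolute value for every $e$. As $\lambda_0(e)=1$, condition (S1) then holds at time $\tau$. Hence $\tau=t_*$ and Stage~2 does not abort.

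\medskip\noindent\emph{Step 3: covering the remaining edges.}
For each pair $e$, the sum $\sum_{z\in N(e)}u_t(e\cup\{z\})$ has zero drift. By Lemma~\ref{lem:threats}(i), its initial value is at least $p^2n/3$. Up to time $\tau$, its jumps have size at most $\eul^\rho n^{2\eta}$ by Lemma~\ref{lem:conseq}(c), and its predictable quadratic variation is at most $n^{1+3\eta}$. By Lemma~\ref{lem:freedman}, whp each of these sums changes by at most $n^{2/3}$. Since $u_t\le\eul^\rho$, at least $\eul^{-\rho}p^2n/4$ of the triples $e\cup\{z\}$ with $z\in N(e)$ are safe at time $t_*$.

By Lemma~\ref{lem:product}, the probability that $\tau=t_*$ and $g^2$ given edges lie in $G_\tau$ is at most $(2p^5)^{g^2}$. Applying Markov's inequality to the number of stars with $g^2$ edges at each point, we see that whp $\Delta(G_{t_*})\le5p^5n$. Given this, Stage~3 has at most $3p^5n^2$ steps, each of which picks a given point $z$ with probability at most $8\eul^\rho/(p^2n)$. By Chernoff's bound, whp every point lies in at most $p^3n^{1+o(1)}$ triples from Stage~3.

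Now consider the above safe triples when $e$ is reached. At most $p^{2/3}|N(e)|$ of them have become unsafe, by Lemma~\ref{lem:threats}(i). At most $n^{1-c+2\eta}$ are blocked, by Lemma~\ref{lem:conseq}(a). At most $p^3n^{1+o(1)}$ share a pair with a selected triple. Each of these numbers is $o(\eul^{-\rho}p^2n)$, so enough options remain.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Lemma~\ref{lem:noabort} and Fact~\ref{fact:works}, whp a Steiner triple system $\cS$ without obstructions is present at the end. It has no small obstruction, so it is $k$-sparse.

Let $2\le j\le K$. As $\cS$ has no dense obstruction, any $j$ points span at most $j-2+\lfloor\alpha j\rfloor$ triples. This suffices if $\alpha j<1$. Otherwise $j=\Theta(L)$, so $\phi(j)\sim j/L$ and $\alpha j\le(1+\eps)\phi(j)$, which suffices again.

Now let $K<j\le n^{1/2-\eps}$ and $s:=\lceil(1+\eps/4)\phi(j)\rceil$. Then $s=O(j)$, so $j+s\le\sqrt n$. By~\eqref{eq:spread}, the probability that some linear $3$-graph with $j+s$ triples on at most $j$ points is present is at most
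\[
\binom nj\binom{j^3}{j+s}\Big(\frac{C_2}n\Big)^{j+s}\le\eul^{O(j)}j^j\Big(\frac{j^2}n\Big)^s\le\eul^{O(j)}j^{-\eps j/4}\le2^{-j}.
\]
So whp, for all such $j$, any $j$ points span at most $j+(1+\eps/4)\phi(j)$ triples of $\cS$. Since $\phi(j)\ge3/\eps$, this is at most $j-2+(1+\eps)\phi(j)$. \qed

\section{Unavoidable configurations}\label{sec:lower}

To prove Theorem~\ref{thm:lower}, we fix a small set of points and view the triples meeting it as edges of a graph. We need two results on small dense subgraphs. The first is a variant of the Moore bound. The \emph{excess} of a multigraph is its number of edges minus its number of vertices.

\begin{lemma}\label{lem:walks}
Let $\Gamma$ be a loopless multigraph with at most $n$ vertices and minimum degree at least $d+1$. Let $q\ge2$ and $\ell\ge1$ be integers with $(d/(2q))^\ell>n$. Then every vertex $x$ lies in a subgraph with at most $q\ell+1$ vertices and excess at least $q-2$.
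\end{lemma}

\begin{proof}
At least $d^\ell$ non-backtracking walks of length $\ell$ start at $x$, so more than $(2q)^\ell$ of them end at the same vertex $y$. Let $H$ be the subgraph formed by one of these walks. Its excess is at least $-1$. We enlarge $H$ by adding further walks from this family, so all its vertices other than $x,y$ have degree at least $2$. While its excess is less than $q-2$, it therefore has maximum degree at most $2q$, and some walk of the family is not contained in it. Adding this walk raises the excess, since each new vertex meets at least two new edges and some new edge meets an old vertex. So at most $q-1$ additions are needed.
\end{proof}

\begin{theorem}[Janzer, Sudakov and Tomon~\cite{JST}]\label{thm:JST}
For every real $\sigma>2$ there is $C$ such that the following holds for all sufficiently large $d$ and all $N$ with $d\le N^{(\sigma-2)/\sigma}$. Every graph on $N$ vertices with average degree at least $d$ has a non-empty subgraph with average degree at least $\sigma$ on at most $Nd^{-\sigma/(\sigma-2)}(\log d)^C$ vertices.
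\end{theorem}

We need this only when $j=n^{\Omega(1)}$. For related results on general hypergraphs, see Kuang and Wang~\cite{KW}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
A set of $i\ge3$ points spanning exactly $i-3$ triples contains a pair whose third point lies outside the set. By induction, for every $3\le i\le n$ some $i$ points span at least $i-3$ triples.

Suppose that there is a sequence of counterexamples with $n\to\infty$, and write $\phi:=\phi(j)$. By the above, $(1-\eps)\phi\ge2$, so $j\to\infty$. Passing to a subsequence, we may assume that $\phi$ is bounded or tends to infinity, and that $\log j/\log n\to\theta\in[0,1/2)$.

Let $\gamma:=\eps/4$ and $s:=\lfloor\gamma j\rfloor$. In a counterexample, any set of at most $j$ points spans $O(j)$ triples. So any set of between $s$ and $j$ points contains a pair whose third point lies outside. We can thus enlarge such a set to exactly $j$ points without decreasing its number of triples minus its number of points. It suffices to find such a set for which this difference is at least $\lfloor(1-\eps)\phi\rfloor-4$.

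Fix a set $U$ of $s$ points spanning at least $s-3$ triples. Define a multigraph $\Gamma$ on $(V\setminus U)\cup\{*\}$ as follows. A triple with exactly one point in $U$ gives an edge between its other two points. A triple with exactly two points in $U$ gives an edge from $*$ to its third point. Every point outside $U$ has degree at least $s/2$, and $*$ has degree $\binom s2-O(j)\ge s/2$.

Suppose first that $\phi$ is bounded. Apply Lemma~\ref{lem:walks} at the vertex $*$, with $q=\lfloor(1-\eps)\phi\rfloor$ and $\ell=(1+o(1))\log n/\log j=(1+o(1))j/\phi$. Replace $*$ by $U$ in the resulting subgraph. This gives a set of $i\le s+q\ell\le j$ points spanning at least $i+q-4$ triples, as required.

Now suppose that $\phi\to\infty$. The graph $\Gamma-*$ is simple, has maximum degree at most $s$ and has $sn/2-O(s^2)$ edges. After deleting any set of at most $j$ vertices, it still has average degree at least $s/2$. We claim that the remaining graph has a subgraph with $m$ vertices, where $0<m\le\gamma j$, and with excess at least $(1-\gamma)m\phi/j$.

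If $\theta=0$, pass to a subgraph of minimum degree at least $s/4$. Then apply Lemma~\ref{lem:walks} with $q=\lceil4/\gamma\rceil$ and $\ell=(1+o(1))j/\phi=o(j)$.

If $\theta>0$, then $\phi/j\to\theta/(1-2\theta)$. Let $\sigma:=2+(2-\gamma)\theta/(1-2\theta)$, so that $\sigma/(\sigma-2)>(1-\theta)/\theta$. Apply Theorem~\ref{thm:JST} with $d=\min\{s/2,N^{(\sigma-2)/\sigma}\}$, where $N$ is the number of remaining vertices. We obtain a subgraph with $m\le n^{\theta-\Omega(1)}$ vertices and excess at least $(\sigma/2-1)m$. This proves the claim.

By the claim, we can choose vertex-disjoint subgraphs of this kind whose total number of vertices lies between $(1-2\gamma)j$ and $(1-\gamma)j$. Together with $U$, they form a set of $i\le j$ points spanning at least $i-3+(1-3\gamma)\phi$ triples, as required.
\end{proof}

\end{document}
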